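# The Approximability of Robust Submodular Maximization, for Sets and Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We choose $k$ elements, an adversary deletes $\tau$ of them, and we receive a monotone submodular function of the rest. For polynomially large $\tau$ the best known ratio was $0.387$. No constant ratio was known for $\tau=\Omega(k)$, and the only known barrier was $1-1/e$. We determine the optimal ratio in the value-oracle model for $\tau=o(k)$. It is $1-1/e$ for $\tau=O(\log n)$. Beyond that it is $2-\sqrt2$ for randomized algorithms and $1/2$ for deterministic ones. For every $\tau$ we give a deterministic $(k-\tau)/(2k-\tau)$-approximation, which is within a factor $1.3$ of optimal for every fixed $\tau/k$. For sequence functions, we replace the $O(1/\tau)$ guarantee of Sallam, Zheng, Wu and Ji by $\Omega(1-\tau/k)$.

## 1. Introduction

Let $f:2^V\to\mathbb R_{\ge0}$ be monotone and submodular, with $f(\emptyset)=0$ and $|V|=n$. It is given by a value oracle. For $1\le\tau<k\le n$, define
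$$g(S)=\min_{|Z|\le\tau}f(S\setminus Z),\qquad \mathrm{OPT}=\max_{|S|\le k}g(S).$$
An algorithm has *ratio* $\gamma$ if, on every instance, its output satisfies $|S|\le k$ and $\mathbb E\,g(S)\ge\gamma\,\mathrm{OPT}$. Thus the adversary sees the outcome of any random choices. We write $f(Y\mid X)=f(X\cup Y)-f(X)$ and
$$r=k-\tau,\qquad\theta=r/k,\qquad\beta=2-\sqrt2\approx0.586 .$$

### Previous results

Krause, McMahan, Guestrin and Gupta [2] introduced the problem. The best previous bounds we know of are the following.

- Orlin, Schulz and Udwani [3] obtained $1-1/e-\varepsilon$ for constant $\tau$, $0.387$ for $\tau=o(\sqrt k)$, and $1/r$ in general.
- Udwani [5] extended $1-1/e-\varepsilon$ to $\tau=o(\log k/\log\log k)$.
- Bogunovic, Mitrović, Scarlett and Cevher [4] extended $0.387$ to $\tau=o(k/\log^3k)$. They asked whether a constant ratio is possible when $\tau$ is linear in $k$. The guarantees of [6, 7] in that regime depend on curvature-type parameters and are not constant for general $f$.
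- The only hardness bound was $1-1/e$, inherited from the case $\tau=0$ [3, 8].
- Sallam, Zheng, Wu and Ji [1] introduced the version for sequences. They obtained a constant ratio against contiguous deletions, and $(1-1/e)/(1+\tau)$ against arbitrary deletions.

### New results

**Theorem 1.** In deterministic polynomial time one can order $V$ so that, simultaneously for all $\tau<k\le n$, the first $k$ elements form a solution of ratio
$$\frac{k-\tau}{2k-\tau}=\frac{\theta}{1+\theta}.$$

**Theorem 2.** For every $\varepsilon\in(0,1/2)$ there is $\delta>0$ such that the following hold whenever $\tau\le\delta k$.

- (a) A randomized polynomial-time algorithm has ratio $2-\sqrt2-\varepsilon$.
- (b) A deterministic algorithm running in time $(1/\varepsilon)^{O(\tau)}\mathrm{poly}(n)$ has ratio $1-1/e-\varepsilon$.

**Theorem 3.** For every $\varepsilon>0$ there are $c,K>0$ such that (a) and (b) hold whenever $n\ge Kk$.

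- (a) Suppose $\min(\tau,r)\ge K$. An algorithm making at most $e^{c\min(\tau,r)}$ queries has ratio at most $2-\sqrt2+\varepsilon$. If it is deterministic, its ratio is at most $1/2+\varepsilon$.
- (b) Suppose $r\ge K$. An algorithm making at most $e^{cr}$ queries has ratio at most $\theta(1-e^{-1/\theta})+\varepsilon$.
- (c) Whenever $n\ge4k$, an algorithm making at most $q\ge2$ queries has ratio $O(\theta+\log(qr)/r)$.

For concreteness, let $k=\lfloor n^\gamma\rfloor$ with $0<\gamma<1$ fixed. Up to an arbitrarily small error in the constants, the best polynomial-time ratios are as follows.

| Deletions | Randomized | Deterministic |
|---|---|---|
| $\tau=O(\log n)$ | exactly $1-1/e$ | exactly $1-1/e$ |
| $\tau=\omega(\log n)$ and $\tau=o(k)$ | exactly $2-\sqrt2$ | exactly $1/2$ |
| $\tau=(1-\theta)k$, $\theta$ fixed | in $[\frac{\theta}{1+\theta},\ \theta(1-e^{-1/\theta})]$ | in the same interval |
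| worst $\tau$ | $\tilde\Theta(k^{-1/2})$ | $\tilde\Theta(k^{-1/2})$ |

The endpoints in the third row differ by a factor below $1.3$, and this factor tends to $1$ as $\theta\to0$. The last row combines Theorem 1, the $1/r$ algorithm, and Theorem 3(c) with $r\approx\sqrt{k\log n}$.

**Theorem 4 (sequences; definitions in Section 5).** Theorems 1–3 hold for the sequence problem of [1], against arbitrary deletions, under Assumption 1 of that paper. For forward-monotone, $\alpha$-backward-monotone, $\mu$-general-sequence-submodular functions, a deterministic algorithm with $O(nk)$ queries has ratio $\alpha^2\mu^4\theta/7$.

### Techniques and credit

The main new tool is Lemma 5. It produces a core of $O_\varepsilon(\tau)$ elements such that, after any deletion, all other elements have small influence.

This connects deletions to the *addition-robust* problem of Dütting et al. [9], which arose in online maximization with bounded recourse. Fu, Zhang and Tao [10] showed that $2-\sqrt2$ is the threshold in that online model. The constant appeared earlier for coresets [12] and streaming [11]. Inequality (5) below is an explicit form of the sampling guarantee of [10]. The quadratic profile in Section 4.3 comes from [10, 11], and the two-halves example in Section 4.2 comes from [9]. What is new here is the transfer, in both directions, to an offline problem with adaptive deletions.

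Reducing to a multi-objective problem follows [3]. Our hidden-set arguments follow the methods of [8, 13, 14]. The proofs use only standard tail bounds and polynomial-time submodular minimization [15] as black boxes.

### Conventions

The function $g$ is monotone, so we fix an optimal set $O$ with $|O|=k$. Put $M=\mathrm{OPT}$. Then
$$f(X)\ge M\quad\text{for every }X\subseteq O\text{ with }|X|\ge r.\tag{1}$$
Let $v$ be the $(\tau+1)$-st largest singleton value. The $k$ largest singletons have robust value at least $v$. Also, $O$ contains $r$ elements that each have value at most $v$. Hence
$$v\le M\le rv.\tag{2}$$
In all proofs, $\varepsilon$ is below a sufficiently small absolute constant. Errors of order $\varepsilon$ are removed by rescaling $\varepsilon$.

## 2. The bottleneck order

For $e\notin C$, define
$$\operatorname{dens}(e\mid C)=\min_{A\subseteq C}\frac{f(A+e)}{|A|+1}.$$
Start from $C_0=\emptyset$. Let $e_i\notin C_{i-1}$ maximize $\operatorname{dens}(\cdot\mid C_{i-1})$, let $\lambda_i$ be the maximum, and set $C_i=C_{i-1}+e_i$.

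Each value $\operatorname{dens}(e\mid C)$ is computed by the discrete Newton method. Start with $A=C$. Let $t$ be the ratio of the current $A$, and minimize the submodular function $A'\mapsto f(A'+e)-t(|A'|+1)$. Stop if the minimum is zero, and otherwise replace $A$ by the minimizer. Both $t$ and $|A|$ strictly decrease, so at most $|C|+1$ minimizations are needed.

**Lemma 5.** Let $C=C_m$ and $\lambda=\lambda_m$.

- (a) $f(A)\ge\lambda|A|$ for all $A\subseteq C$.
- (b) $f(Y\mid C\setminus Z)\le\lambda(|Y|+|Z|)$ for all $Z\subseteq C$ and $Y\subseteq V\setminus C$.

*Proof.* The value $\operatorname{dens}(e\mid C_i)$ is nonincreasing in $i$, so $\lambda_1\ge\lambda_2\ge\cdots$. If $e_i$ is the last element of a nonempty $A\subseteq C$, then $f(A)\ge\lambda_i|A|\ge\lambda|A|$. This proves (a).

Let $\operatorname{ex}(X)=f(X)-\lambda|X|$. This function is submodular, and by (a) it is nonnegative on subsets of $C$. Every $y\in Y$ has $\operatorname{dens}(y\mid C_{m-1})\le\lambda$. So there is a set $B_y$ with $B_y\setminus C=\{y\}$ and $\operatorname{ex}(B_y)\le0$.

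If $\operatorname{ex}(B)\le0$ and $y\notin B$, then $B\cap B_y\subseteq C$, and therefore
$$\operatorname{ex}(B\cup B_y)\le\operatorname{ex}(B)+\operatorname{ex}(B_y)-\operatorname{ex}(B\cap B_y)\le0 .$$
By induction, the union of all the $B_y$ has $\operatorname{ex}\le0$. This union is $A\cup Y$ for some $A\subseteq C$. Hence
$$f(Y\mid C\setminus Z)\le f(Y\mid A\setminus Z)\le f(A\cup Y)-f(A\setminus Z)\le\lambda(|A|+|Y|)-\lambda|A\setminus Z|,$$
which is at most $\lambda(|Y|+|Z|)$. ∎

**Proof of Theorem 1.** Let $S=C_k$ and $\lambda=\lambda_k$, and let $Z\subseteq S$ have size $\tau$. Lemma 5(a) gives $f(S\setminus Z)\ge\lambda r$. Choose $X\subseteq O\setminus Z$ with $|X|=r$. By (1) and Lemma 5(b),
$$M\le f(S\setminus Z)+f(X\setminus S\mid S\setminus Z)\le f(S\setminus Z)+\lambda(r+\tau)\le\Big(1+\frac kr\Big)f(S\setminus Z).\qquad∎$$

## 3. Optimal algorithms for $\tau=o(k)$

### 3.1 Reduction to smooth objectives

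Let $\ell=\lceil\varepsilon^{-4}\rceil$, $m=\ell\tau$ and $\delta=\varepsilon/\ell$. Then $m\le\varepsilon k$ and $k\ge\varepsilon^{-5}$. We may assume $M>0$.

Put $C=C_m$, $\lambda=\lambda_m$, $W=V\setminus C$ and $O'=O\setminus C$. Since $M\ge g(C)\ge\lambda(m-\tau)$, we have
$$\lambda\le2M/m,\qquad\lambda\tau\le\varepsilon M.\tag{3}$$
Let $\mathcal A=\{C\setminus Z: Z\subseteq C,\ |Z|=\tau\}$. Its size is $N=\binom m\tau\le(e\ell)^\tau$. By (1),
$$f(A\cup O')\ge M\quad\text{for all }A\in\mathcal A.\tag{4}$$
For $A\in\mathcal A$ and $R\subseteq W$, define
$$u_A(R)=\min_{X\subseteq R}\big(f(A\cup X)+\lambda|R\setminus X|\big).$$
One submodular minimization evaluates $u_A(R)$.

**Lemma 6.** Each $u_A$ is nonnegative and submodular, with marginals in $[0,\lambda]$. Moreover,
$$u_A(R)\ge f(A\cup R)-\varepsilon M,\qquad g(C\cup R)\ge\min_{A\in\mathcal A}u_A(R)-\varepsilon M .$$

*Proof.* If $X_1,X_2$ are minimizers for $R_1,R_2$, use $X_1\cup X_2$ for $R_1\cup R_2$ and $X_1\cap X_2$ for $R_1\cap R_2$. This gives submodularity. A minimizer for $R$ shows that $u_A(R+e)\le u_A(R)+\lambda$. Removing $e$ from a minimizer for $R+e$ shows that $u_A(R)\le u_A(R+e)$.

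For any $X\subseteq R$, Lemma 5(b) gives
$$f(A\cup R)\le f(A\cup X)+f(R\setminus X\mid A)\le f(A\cup X)+\lambda|R\setminus X|+\lambda\tau .$$
With (3), this is the first inequality.

Given $Z$ with $|Z|\le\tau$, choose $A\in\mathcal A$ disjoint from $Z$. Then $f((C\cup R)\setminus Z)\ge f(A\cup(R\setminus Z))\ge u_A(R)-\lambda\tau$. This gives the second inequality. ∎

### 3.2 Proof of Theorem 2(a)

**Algorithm.**

1. Compute the core $C$, and let $t=\lceil\sqrt2\,k\rceil$.
2. Run ordinary greedy for $f$ on $W$, ignoring $C$, for $t$ steps. Let $G_j=\{w_1,\dots,w_j\}$ be its prefixes. If $W$ runs out, use dummy elements of value zero.
3. Put each $w_j$ into $R$ independently with probability $(1-3\varepsilon)(1-\beta j/t)$.
4. Output $C\cup R$, without dummies, if $|R|\le k-m$. Otherwise output $C$.

**Size.** We have $\sum_{j=1}^t(1-\beta j/t)\le t(1-\beta/2)=t/\sqrt2\le k+1$. So $\mathbb E|R|\le(1-2\varepsilon)k$. By Chebyshev's inequality, $|R|>k-m$ has probability at most $1/(\varepsilon^2k)\le\varepsilon$.

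**Expected value.** Let the random index $J$ be uniform on $\{0,\dots,t-1\}$ with probability $\beta$, and equal to $t$ otherwise. Then $\Pr(J\ge j)=1-\beta j/t$.

Fix $A\in\mathcal A$. By (4) and the greedy rule, for $0\le j<t$,
$$f(A\cup G_j)\ge M-k\big(f(G_{j+1})-f(G_j)\big).$$
Average over $j$ and use $f(A\cup G_t)\ge f(G_t)$. Since $\beta k/t\le\beta/\sqrt2=1-\beta$, we get
$$\mathbb E f(A\cup G_J)\ge\beta\Big(M-\frac ktf(G_t)\Big)+(1-\beta)f(G_t)\ge\beta M.\tag{5}$$

**All deletions at once.** By submodularity, $u_A(R)$ is at least
$$X_A=u_A(\emptyset)+\sum_{j:\,w_j\in R}\big(u_A(G_j)-u_A(G_{j-1})\big).$$
By (5) and Lemma 6,
$$\mathbb EX_A\ge(1-3\varepsilon)\,\mathbb E\,u_A(G_J)\ge(\beta-3\varepsilon)M\ge M/2 .$$
The variable $X_A$ is a nonnegative constant plus independent terms in $[0,2M/m]$. The Chernoff bound gives
$$\Pr\big(X_A<(1-\varepsilon)\mathbb EX_A\big)\le e^{-\varepsilon^2m/8}.$$
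Summed over $\mathcal A$, these probabilities total at most $(e\ell\cdot e^{-\varepsilon^2\ell/8})^\tau\le\varepsilon$.

So with probability at least $1-2\varepsilon$, the output is $C\cup R$ and every $u_A(R)$ is at least $(\beta-4\varepsilon)M$. Lemma 6 then gives $g(C\cup R)\ge(\beta-5\varepsilon)M$. ∎

### 3.3 Proof of Theorem 2(b)

Suppose we know a value $U\in[(1-2\varepsilon)M,(1-\varepsilon)M]$. By (2), a geometric grid of $O(\varepsilon^{-1}\log k)$ guesses contains one. We try every guess and keep the result $R$ with the largest $\min_Au_A(R)$.

Define
$$D_A(R)=(U-u_A(R))_+,\qquad\eta=\frac{\varepsilon m}{3U},\qquad z_i=U\Big(1-\frac{1-\varepsilon}k\Big)^i,$$
$$\Phi_i(R)=\sum_{A\in\mathcal A}e^{\eta(D_A(R)-z_i)}.$$
Start with $R_0=\emptyset$, so that $\Phi_0(R_0)\le N$. Obtain $R_{i+1}$ from $R_i$ by adding at most one element of $W$, chosen to minimize $\Phi_{i+1}$. Output $C\cup R_{k-m}$. The running time is $N\cdot\mathrm{poly}(n)$.

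To analyze one step, compare it with a random step. Pick $e\in O$ uniformly, and add it if it lies in $W\setminus R_i$. Let $\Delta$ be the resulting decrease in $D_A$.

By (4) and Lemma 6, $u_A(O')\ge U$. Since $\min(U,u_A)$ is monotone and submodular, $\mathbb E\Delta\ge D_A(R_i)/k$. Also $0\le\eta\Delta\le\eta\lambda\le\varepsilon$ by (3). There are two cases.

- If $D_A(R_i)\ge z_i$, then $\mathbb Ee^{-\eta\Delta}\le1-(1-\varepsilon)\eta z_i/k\le e^{-\eta(z_i-z_{i+1})}$. So the term of $A$ does not increase in expectation.
- Otherwise the term of $A$ is at most $1$. It increases by at most $e^{\eta U/k}-1\le m/k$.

Hence $\Phi_{k-m}(R_{k-m})\le N(1+m)\le(e\ell)^{2\tau}$. For every $A$, it follows that
$$D_A(R_{k-m})\le z_{k-m}+\frac{2\tau\ln(e\ell)}\eta\le Ue^{-(1-\varepsilon)^2}+\frac{6\ln(e\ell)}{\varepsilon\ell}\,U\le\Big(\frac1e+3\varepsilon\Big)U .$$
Lemma 6 gives $g(C\cup R_{k-m})\ge(1-1/e-O(\varepsilon))M$. ∎

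## 4. Lower bounds

We use three standard tools.

**Hiding.** Let $f_0$ be a fixed instance and $f$ a random instance. Suppose that:

- $\Pr(f(Q)\ne f_0(Q))\le\pi$ for every fixed set $Q$;
- $\Pr(g(S)>\gamma\,\mathrm{OPT})\le\pi'$ for every fixed $k$-set $S$, where $g$ and $\mathrm{OPT}$ refer to $f$.

Then an algorithm with $q$ queries has ratio at most $\gamma+q\pi+\pi'$. Indeed, fix its coins and pad its output to size $k$. With probability at least $1-q\pi$, it returns the same set on $f$ as on $f_0$.

**Tails.** If $X$ is binomial or hypergeometric and $\mathbb EX\le s/2$, then $\Pr(X>s)\le e^{-s/6}$.

**Deficits.** Call a set function $F\ge0$ a *deficit* if its drops $F(X)-F(X+e)$ are nonnegative and nonincreasing in $X$. If also $F(\emptyset)=1$, then $1-F$ is normalized, monotone and submodular.

Sums of deficits are deficits. So are products, because the drop of $FG$ equals
$$(F(X)-F(X+e))\,G(X)+F(X+e)\,(G(X)-G(X+e)).$$
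So is $\max(\varepsilon,F)$, whose drop is the minimum of the drop of $F$ and $(F(X)-\varepsilon)_+$.

Finally, consider a nonnegative, continuous, piecewise smooth function of the numbers of elements chosen from disjoint classes. It defines a deficit if its *rates* $-\partial_iF$ are nonnegative and nonincreasing in every coordinate.

Throughout this section, $L=\lceil\ln(1/\varepsilon)\rceil+2$.

### 4.1 A core with a hidden weak part

Let $b=\lfloor\varepsilon\min(\tau,r)\rfloor$. Split $V$ into a set $C$ of size $\tau+b$ and the remainder $W$. Let $H$ be a uniformly random $b$-subset of $C$. For $X\subseteq C$, define the deficits
$$a(X)=\Big(1-\frac{|X|}b\Big)_+,\qquad a_H(X)=\Big(1-\frac{|X\setminus H|+\min(|X\cap H|,2\varepsilon b)}b\Big)_+ .$$
Let $D,E$ be deficits on $W$ with $D(\emptyset)+E(\emptyset)=1$. For $X\subseteq C$ and $R\subseteq W$, set
$$f(X\cup R)=1-\max\{\varepsilon,\ a(X)D(R)+a_H(X)E(R)\}.\tag{6}$$
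By the closure properties above, this is a valid instance.

For each $k$-set $S$, fix a subset $R_S\subseteq S\cap W$ of size $\min(r,|S\cap W|)$, depending only on $S$.

**Lemma 7.**

- (a) For fixed $X$, $\Pr(a_H(X)\ne a(X))\le e^{-\varepsilon b/3}$.
- (b) Every $k$-set $S$ has $g(S)\le1-(1-2\varepsilon)E(R_S)$.
- (c) Let $T\subseteq W$ have size $r$. If $E(R)\le3\varepsilon$ for all $R\subseteq T$ with $|R|\ge(1-2\varepsilon)r$, then $\mathrm{OPT}\ge1-3\varepsilon$.

*Proof.* (a) Fix $X'\subseteq X$ of size $\min(|X|,b)$. Then $\mathbb E|X'\cap H|\le\varepsilon b$. So, except with the stated probability, $|X'\cap H|\le2\varepsilon b$, and hence $a_H(X')=a(X')$. In that event, if $X'\ne X$, both functions vanish on $X'$ and therefore on $X$.

(b) The set $(S\cap H)\cup R_S$ has at least $r$ elements. This is clear if $|R_S|=r$. Otherwise it is obtained from $S$ by deleting only elements of $C\setminus H$, and $|C\setminus H|=\tau$. Thus $g(S)\le f(H\cup R_S)$. Now use $a_H(H)=1-2\varepsilon$.

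(c) Take $C$ together with $r-b$ elements of $T$, for a total of $k$ elements. Let $X\cup R$ remain after $\tau$ deletions. Then $|X|\ge b$, so $a(X)=0$. If $|X|\ge2b$, then also $a_H(X)=0$. Otherwise $|R|\ge r-2b\ge(1-2\varepsilon)r$, so $E(R)\le3\varepsilon$. ∎

Thus queries reveal only $D+E$, while the robust value is governed by $E$.

### 4.2 Theorem 3(a), deterministic algorithms

Fix $W^*\subseteq W$ of size $2r$. Run the algorithm on
$$f_0(X\cup R)=1-\max\Big\{\varepsilon,\ a(X)\Big(1-\frac{|R\cap W^*|}{2r}\Big)\Big\},$$
and let $S$ be its output, padded to size $k$. If it makes fewer than $e^{\varepsilon b/3}$ queries, Lemma 7(a) gives an $H$ with $a_H=a$ on all of them.

Split $W^*$ into two $r$-sets $W_1$ and $T$, with $R_S\cap W^*\subseteq W_1$. Define
$$D(R)=\frac12-\frac{|R\cap W_1|}{2r},\qquad E(R)=\frac12-\frac{|R\cap T|}{2r}.$$
The instance (6) agrees with $f_0$ on every query, so the algorithm again returns $S$. Lemma 7 gives $g(S)\le1/2+\varepsilon$ and $\mathrm{OPT}\ge1-3\varepsilon$. ∎

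### 4.3 Theorem 3(a), randomized algorithms

Let $\kappa=1/(2+\sqrt2)$. For $s\ge0$, define
$$p(s)=\begin{cases}\kappa(1+\sqrt2-s),&s\le\sqrt2,\\ \kappa e^{\sqrt2-s},&s\ge\sqrt2,\end{cases}\qquad d(s)=\frac\kappa2(\sqrt2-s)_+^2,\qquad P=p+d .$$
Both $p$ and $d$ are nonnegative, nonincreasing, convex and continuously differentiable. Direct computation gives
$$P'=-p,\qquad P(0)=1,\qquad p(1)=1-\beta .$$

Let $T$ be a uniformly random $r$-subset of $W$. For $R\subseteq W$, write $x=|R\setminus T|/r$ and $y=|R\cap T|/r$. Define
$$D=d(x+\varepsilon),\qquad E=\begin{cases}P(x+y)-d(x+\varepsilon),&y\le\varepsilon,\\(1+\varepsilon-y)_+\,p(x+\varepsilon),&y\ge\varepsilon.\end{cases}$$

**Validity.** Clearly $D$ is a deficit and $D(\emptyset)+E(\emptyset)=1$. The two formulas for $E$ agree at $y=\varepsilon$, and $E\ge0$. Using $d'=-p-p'$, the rates of $E$ are:

| | $-\partial_xE$ | $-\partial_yE$ |
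|---|---|---|
| $y<\varepsilon$ | $[p(x+y)-p(x+\varepsilon)]-p'(x+\varepsilon)$ | $p(x+y)$ |
| $y>\varepsilon$ | $-(1+\varepsilon-y)_+\,p'(x+\varepsilon)$ | $p(x+\varepsilon)\,\mathbf 1[y<1+\varepsilon]$ |

Since $p$ is convex and decreasing, every entry is nonnegative and nonincreasing in both $x$ and $y$. The two rows agree at $y=\varepsilon$. So $E$ is a deficit.

**Hiding.** Let $f$ be given by (6), and let
$$f_0(X\cup R)=1-\max\{\varepsilon,\ a(X)P(|R|/r)\}.$$
Fix a query $X\cup R$ and a subset $R'\subseteq R$ of size $\min(|R|,Lr)$. For large $K$ we have $|W|\ge2Lr/\varepsilon$. So, except with probability $e^{-\varepsilon r/6}$, we have $y(R')\le\varepsilon$, and then $D(R')+E(R')=P(|R'|/r)$. In that event:

- If $R'=R$, then $f$ and $f_0$ agree on the query whenever $a_H(X)=a(X)$.
- If $R'\ne R$, then $D(R)+E(R)\le P(L)\le\varepsilon$, and both functions equal $1-\varepsilon$.

Thus $\pi\le e^{-\varepsilon b/3}+e^{-\varepsilon r/6}$.

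**Gap.** If $R\subseteq T$ and $y\ge1-2\varepsilon$, then $E(R)\le3\varepsilon$. By Lemma 7(c), $\mathrm{OPT}\ge1-3\varepsilon$.

For fixed $S$, we have $y(R_S)\le\varepsilon$ except with probability $e^{-\varepsilon r/6}$. Since $x(R_S)\le1$, this gives
$$E(R_S)\ge p(1+\varepsilon)\ge1-\beta-\varepsilon .$$
By Lemma 7(b), $g(S)\le\beta+3\varepsilon$. The hiding principle, with $c$ small and $K$ large, completes the proof. ∎

### 4.4 Theorem 3(b)

For $x,w\ge0$, let
$$s_1=\max\Big\{x+w,\frac{x-\varepsilon}\theta\Big\},\qquad s_2=\min\Big\{x+w,\frac{w+\varepsilon}{1-\theta}\Big\},$$
$$\Gamma(x,w)=\theta e^{-s_1}+(1-\theta)e^{-s_2}.$$
If $x\le\theta(x+w)+\varepsilon$, then $s_1=s_2=x+w$. Otherwise both $s_1$ and $s_2$ equal their second entries. In both regions, $-\partial_x\Gamma=e^{-s_1}$ and $-\partial_w\Gamma=e^{-s_2}$. These rates are nonincreasing in $x$ and $w$. Also $\Gamma\le e^{-s_2}$, since $s_1\ge s_2$.

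Let $T$ be a uniformly random $k$-subset of $V$. Independently, let $H$ contain each element of $V$ independently with probability $\theta$. For $Q\subseteq V$, put
$$x=|(Q\cap H)\setminus T|/r,\qquad w=|Q\setminus(H\cup T)|/r,\qquad y=|Q\cap T|/r,$$
$$F(Q)=\big(1-(y-\varepsilon)_+\big)_+\ \Gamma\big(x,\,w+\min(y,\varepsilon)\big),\qquad f=1-\max(\varepsilon,F).$$

**Validity.** The $x$- and $w$-rates of $F$ are products of nonnegative nonincreasing functions. The $y$-rate is $e^{-s_2(x,w+y)}$ for $y<\varepsilon$, then $\Gamma(x,w+\varepsilon)$ until $y=1+\varepsilon$, and then zero. It is nonincreasing in every coordinate, because $\Gamma\le e^{-s_2}$. So $F$ is a deficit, and $F(\emptyset)=1$.

**Hiding.** Let $f_0(Q)=1-\max(\varepsilon,e^{-|Q|/r})$. Fix $Q'\subseteq Q$ of size $\min(|Q|,Lr)$, and take $K\ge2L/\varepsilon$. By the tail bound and Hoeffding's inequality, except with probability $e^{-\varepsilon r/6}+e^{-2\varepsilon^2r/L}$,
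$$|Q'\cap T|\le\varepsilon r\qquad\text{and}\qquad|Q'\cap H|\le\theta|Q'|+\varepsilon r .$$
Then $F(Q')=e^{-|Q'|/r}$. As in Section 4.3, it follows that $f(Q)=f_0(Q)$.

**Gap.** Every $r$-subset of $T$ has $F\le\varepsilon$, so $\mathrm{OPT}=1-\varepsilon$.

Fix a $k$-set $S$. Since $\mathbb E|S\cap H|=r$, except with probability $e^{-\varepsilon^2r/2}$ there is an $r$-set $Q\subseteq S$ with $|Q\setminus H|\le\varepsilon r$. Choose $Q$ as a function of $S$ and $H$ only. Then $y(Q)\le\varepsilon$ except with probability $e^{-\varepsilon r/6}$. In that case
$$F(Q)\ge\Gamma(1,2\varepsilon)\ge\theta e^{-1/\theta-2\varepsilon}+(1-\theta)e^{-3\varepsilon/(1-\theta)}\ge\theta e^{-1/\theta}+1-\theta-5\varepsilon .$$
So $g(S)\le f(Q)\le\theta(1-e^{-1/\theta})+5\varepsilon$, and the hiding principle applies. ∎

### 4.5 Theorem 3(c)

We may assume $\theta\le1/4$. Let $H$ contain each element independently with probability $2\theta$, and let $s=4\theta r+6\ln(qr)$. We use functions of the kind introduced in [13]:
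$$f(Q)=\min\{r,\ |Q\setminus H|+\min(|Q\cap H|,s)\},\qquad f_0(Q)=\min(r,|Q|).$$
They agree on $Q$ if a fixed subset of $Q$ of size $\min(r,|Q|)$ has at most $s$ elements in $H$. So $\pi\le e^{-s/6}\le1/(qr)$.

For a fixed $k$-set $S$, except with probability $2e^{-r/4}$, we have both $|V\setminus H|\ge k$ and $|S\cap H|\ge r$. Then $\mathrm{OPT}=r$ and $g(S)\le s$. The ratio is therefore at most $(s+1)/r+2e^{-r/4}$. ∎

## 5. Sequences: proof of Theorem 4

We use the definitions of [1]. The function $h$ is defined on sequences without repetitions and is zero on the empty sequence. The sequence $S\oplus T$ appends to $S$ those elements of $T$ that are not already in $S$. Write $h(T\mid S)=h(S\oplus T)-h(S)$. For $\alpha,\mu\in(0,1]$, the function $h$ is:

- *forward-monotone* if $h(S\oplus T)\ge h(S)$ for all $S,T$;
- *$\alpha$-backward-monotone* if $h(S\oplus T)\ge\alpha h(T)$ for all $S,T$;
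- *$\mu$-general-sequence-submodular* if $h(T\mid S')\ge\mu\,h(T\mid S)$ whenever $S'$ is a subsequence of $S$.

The goal is to maximize $\min_{|Z|\le\tau}h(S-Z)$ over sequences of length at most $k$.

### 5.1 Exact backward monotonicity

Assumption 1 of [1] consists of forward monotonicity, $\alpha=1$, and the last inequality with $\mu=1$ for prefixes $S'$ of $S$.

If $S$ and $T$ order the same set, then $S\oplus T=S$, so $h(S)\ge h(T)$. By symmetry, $h(S)=h(T)$. Thus under Assumption 1, $h$ depends only on the underlying set. Any subset can be listed as a prefix, so this set function is monotone and submodular. Conversely, every normalized monotone submodular set function satisfies Assumption 1.

The two problems therefore coincide, and Theorems 1–3 apply.

### 5.2 Order-dependent functions

For $\alpha<1$, order can matter, and we use a different algorithm.

For $e$ in a sequence $B$, let $w_B(e)\ge0$ be the marginal value of $e$ after its predecessors. Then $h(B)=\sum_{e\in B}w_B(e)$. The definitions give two facts.

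- **(F1)** If every element of $B$ occurs in $S$, then $h(S)=h(S\oplus B)\ge\alpha h(B)$.
- **(F2)** If $B'$ is a subsequence of $B$, then $w_{B'}(e)\ge\mu w_B(e)$ for all $e\in B'$. Hence $h(B')\ge\mu\sum_{e\in B'}w_B(e)$.

**Algorithm.** Maintain an output sequence $S$ and an *active* subsequence $A$, both initially empty. Each element has a *credit*, initially $0$. There is also a level $\nu$, initially $\infty$. Repeat the following.

1. Let $e^*\notin S$ maximize $p=h(e^*\mid A)$, with $p=0$ if no element remains. Set $\nu\leftarrow\min\{\nu,\max(h(A),\mu rp/2)\}$. Stop if $\nu=0$.
2. Do exactly one of the following.
   - If $h(A)<\nu$: stop if $|S|=k$, and otherwise append $e^*$ to both $S$ and $A$.
   - If $h(A)\ge\nu$: let time run, with each $e\in A$ gaining credit at rate $w_A(e)$, until some active element has credit $1$. Remove that element from $A$, but keep it in $S$.

There are at most $2k+1$ iterations, each with $O(n)$ queries. From now on, $S$ and $\nu$ denote their final values. Fix $Z$ with $|Z|\le\tau$.

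**Claim 1.** Every sequence $Y$ of at most $r$ elements outside $S$ satisfies $\alpha h(Y)\le3\nu/\mu^2$.

*Proof.* When the level reached its final value, the active sequence $A$ satisfied $h(A)\le\nu$. At that moment, every element outside $S$ had $h(e\mid A)\le2\nu/(\mu r)$. Therefore
$$\alpha h(Y)\le h(A\oplus Y)\le h(A)+\frac1\mu\sum_{e\in Y}h(e\mid A)\le\frac{3\nu}{\mu^2}.\qquad∎$$

**Claim 2.** $h(S-Z)\ge\alpha\mu r\nu/(2k)$.

*Proof.* Assume $\nu>0$. Then the algorithm stops with $|S|=k$ and $h(A)<\nu$.

Every element had marginal value at least $2\nu/(\mu r)$ when it was appended. By (F2), every element that is still active has $w_A(e)\ge2\nu/r$. So fewer than $r/2$ elements are active at the end. It follows that at least $r/2$ elements of $S-Z$ have credit $1$.

Let $\Theta>0$ be the total elapsed time, and let $A_t$ be the active sequence at time $t$. Total credit grows at rate $h(A_t)\ge\nu$ and never exceeds $k$. So $\Theta\le k/\nu$. By (F1) and (F2), at every time $t$,
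$$h(S-Z)\ge\alpha\,h(A_t-Z)\ge\alpha\mu\sum_{e\in A_t-Z}w_{A_t}(e).$$
The integral of the last sum over time is the total credit of $S-Z$. Hence $\Theta\,h(S-Z)\ge\alpha\mu r/2$. ∎

Now take an optimal sequence. By at most $\tau$ deletions, obtain a subsequence $X$ that avoids $Z$ and has at most $r$ elements. Split $X$ into subsequences $X_{\rm in}$ and $X_{\rm out}$, according to membership in $S$. By (F2), (F1) and the two claims,
$$\mathrm{OPT}\le h(X)\le\frac{h(X_{\rm in})+h(X_{\rm out})}\mu\le\frac{h(S-Z)+3\nu/\mu^2}{\alpha\mu}\le\frac{7k}{\alpha^2\mu^4r}\,h(S-Z).$$
This proves Theorem 4. ∎

## 6. What remains open

We have not determined the exact constant for fixed $0<\tau/k<1$, where a gap of less than a factor $1.3$ remains. Our lower bounds are unconditional but concern the value-oracle model. Explicit classes, such as coverage functions, may admit better ratios.
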